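\documentclass[twocolumn,showpacs,showkeys,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}

\title{Exact Condition for the Suppression of Many-Species Competition by an Apex Predator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For Lotka-Volterra dynamics with slowly evolving aggression, we find in closed form the necessary and sufficient condition for an apex predator to bring any number of competing prey to peace, whatever their rates of evolution. When the condition fails, some sequence of individually profitable changes ends in an extinction. Peace is the only evolutionary equilibrium with all prey present, and it remains locally stable at every level of a tree-shaped food web.
\end{abstract}

\pacs{87.23.-n, 05.45.-a, 89.75.Da}
\keywords{Lotka-Volterra system, Predator-mediated coexistence, Evolution of aggression, Game theory}
\maketitle

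When the starfish are removed from a rocky shore, a few of their prey soon crowd out the rest \cite{PA66}. This protective role of predators has mostly been studied with the interaction strengths held fixed \cite{CA02,HS89,SC98}. Recent Lotka-Volterra results include a classification of the system with two competing prey \cite{HY26}, and the global dynamics of any number of prey that do not compete directly \cite{SE25}. Less is known when the interactions themselves evolve. Cheon and Ohta \cite{CO03} found that a predator which tunes its attack rates to its own advantage can make two competitors abandon their aggression. They left open the extension to more competitors and to more trophic levels. An earlier analysis of many levels \cite{CH03} allows only one species on each. Slow adaptation has also been modeled with other objectives \cite{BD25}, but we know of no later work that settles either extension.

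Our aim here is to carry out both, within the adiabatic scheme of Refs.\ \cite{CO03,CH03}. Populations relax quickly to a fixed point, and each species slowly changes its behavior so as to raise its own population there. We do not prescribe how fast the individual traits change. We ask instead for which initial states the outcome is peaceful under all choices of these rates.

The main result is a complete answer for one predator and any number of prey, with no symmetry or weakness assumed for their interactions. It is the explicit set of inequalities (\ref{omega}) below. For two prey it corrects the critical aggression of Ref.\ \cite{CO03}. For three or more it reveals a new effect: even when every species is initially selected to disarm, the reconciliation of two can lead to the extinction of a third. We also show that no community of competitors is stably peaceful without the predator, and that the suppression of competition reaches down through any number of levels of a branching food web.

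Let $N\ge2$ prey populations $x_i$ be hunted by a predator $y$, according to
\begin{align}
\dot x_i&=x_i\Big(b_i-a_ix_i-\sum_{j\ne i}\sigma_{ij}x_j-\rho_iy\Big),\nonumber\\
\dot y&=y\Big(-d+f\sum_i\rho_ix_i\Big).
\label{lv}
\end{align}
The constants $a_i$, $b_i$, $d$ and $f$ are positive. The intensity $\sigma_{ij}\ge0$ measures the aggression of $j$ toward $i$ and is controlled by $j$. The attack rates $\rho_i\ge0$ are controlled by the predator, which adapts faster than the prey. We write $A$ for the matrix with $A_{ii}=a_i$ and $A_{ij}=\sigma_{ij}$, and put
\begin{equation}
S=A+A^T,\qquad s_{ij}=\sigma_{ij}+\sigma_{ji}.
\end{equation}
Two species with $s_{ij}>0$ are said to be linked, and the state $\sigma=0$ is called peace.

The best strategy of the predator follows from the balance
\begin{equation}
\frac{d}{dt}\Big(\sum_ix_i+\frac yf\Big)=P(x)-\frac df\,y,
\label{bal}
\end{equation}
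where $P(x)=b\cdot x-\frac12x\cdot Sx$. This is the quadratic yield familiar from multispecies harvesting \cite{CL90}. Since $P\le\sum_i(b_ix_i-a_ix_i^2)$ on $x\ge0$, it has a maximum $P^\star>0$ there. The bracket in (\ref{bal}) is nonnegative, so the long-time average of $y$ cannot exceed $fP^\star/d$, even on oscillating orbits or with time-dependent $\rho$.

The bound is attained. A maximizer $X$ satisfies $(SX)_i=b_i$ whenever $X_i>0$, and hence $P^\star=X\cdot AX$. Substitution then shows that $(X,Y)$ is a fixed point of (\ref{lv}) for the choice
\begin{equation}
Y=\frac fd\,X\cdot AX,\qquad
\rho_j^\star Y=a_jX_j+\sum_{i\ne j}\sigma_{ij}X_i .
\label{opt}
\end{equation}
The last sum is the damage that one individual of $j$ does to the other species. The predator charges it to the aggressor in full, in the manner of a Pigouvian tax \cite{PI20}.

All prey are present in every maximizer precisely when $\sigma$ lies in the coexistence domain
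\begin{equation}
D=\{\sigma\ge0:\ S\ \text{positive definite},\ S^{-1}b>0\}.
\end{equation}
Indeed, on $D$ the function $P$ is strictly concave, with maximizer
\begin{equation}
X=S^{-1}b.
\label{X}
\end{equation}
Conversely, a positive maximizer requires $SX=b$ with $S$ positive semidefinite, and a null vector of $S$ would give a line of maximizers reaching the boundary of the orthant. On $D$ the optimal rates are unique, because by (\ref{bal}) a fixed point with $y=Y$ must have $x=X$.

Throughout $D$ this fixed point attracts all positive orbits. To see this, we use Volterra's function \cite{GO77,HS98}, built from $h(x,X)=x-X-X\ln(x/X)$. The sum $V=\sum_ih(x_i,X_i)+h(y,Y)/f$ has compact sublevel sets and obeys
\begin{equation}
\dot V=-\tfrac12(x-X)\cdot S(x-X).
\end{equation}
An orbit with $\dot V\equiv0$ has $x\equiv X$, and then $y\equiv Y$ because $\rho_j^\star>0$. LaSalle's invariance principle gives global asymptotic stability. The adiabatic description is therefore consistent on all of $D$.

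We turn to the evolution of the prey. The equation $2a_jX_j+\sum_{k\ne j}s_{jk}X_k=b_j$ shows that
\begin{equation}
X_j\le K_j\equiv\frac{b_j}{2a_j},
\label{cap}
\end{equation}
with equality on $D$ exactly when $j$ has no link. Fix $j$, let $\hat S$ and $\hat b$ denote $S$ and $b$ with the index $j$ deleted, and let $\bm s$ be the vector with entries $s_{ij}$, $i\ne j$. The vector $X^{(j)}=\hat S^{-1}\hat b$ is the solution (\ref{X}) for the community without $j$, taken formally if some entries are negative. Block elimination gives
\begin{align}
X_i&=X_i^{(j)}-(\hat S^{-1}\bm s)_iX_j\qquad(i\ne j),\nonumber\\
X_j&=\frac{b_j-\bm s\cdot X^{(j)}}{\Delta_j},\qquad
\Delta_j=2a_j-\bm s\cdot\hat S^{-1}\bm s,
\label{schur}
\end{align}
with $0<\Delta_j\le2a_j$. Differentiating the second line and using the first, we obtain the selection gradient
\begin{equation}
g_{ij}\equiv\frac{\partial X_j}{\partial\sigma_{ij}}
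=\frac{X_i^{(j)}-2X_i}{\Delta_j}.
\label{half}
\end{equation}
More aggression thus pays only against a rival whom the aggressor has already reduced to half of what it would be in the aggressor's absence.

A profitable change, once begun, stays profitable.

(I) {\em Start in $D$, and move a single $\sigma_{ij}$ in a direction in which the derivative of $X_j$ is nonnegative. Then $X_j$ increases strictly until either $\sigma_{ij}$ reaches zero inside $D$, or another population vanishes. For an upward move the latter always happens, at a finite $\sigma_{ij}$.}

Let $\tau\ge0$ be the displacement, and let a prime denote $d/d\tau$. By (\ref{schur}), $X_j=n/\Delta_j$, where $n$ is affine in $\tau$ and $\Delta_j$ is quadratic, with $\Delta_j''=-2(\hat S^{-1})_{ii}<0$. Within $D$ we have $n>0$, so that
\begin{equation}
(\Delta_j^2X_j')'=-n\Delta_j''>0 .
\end{equation}
Hence $\Delta_j^2X_j'$ is positive and increasing for $\tau>0$. The matrix $S$ stays positive definite up to the first positive zero $\tau_0$ of $\Delta_j$. If the move stayed in $D$ for all $\tau<\tau_0$, then $X_j'$ would exceed a positive multiple of $(\tau_0-\tau)^{-2}$ near $\tau_0$, and $X_j$ would violate (\ref{cap}). Unless it is stopped at $\sigma_{ij}=0$, the move therefore leaves $D$ before $\tau_0$, which it can do only through some $X_k=0$. This proves (I).

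A positive $\sigma_{ij}$ can be moved either way, and by (I) at least one way benefits $j$ strictly. At $\sigma=0$, on the other hand, every species attains the bound (\ref{cap}). Consequently, {\em peace is the only local Nash equilibrium in $D$, and it is strict}. There is no equilibrium of partial armament for any $N$.

It remains to find when peace is actually reached. We call a Lipschitz path $\sigma(t)$ in $D$ {\em selected} if $\dot\sigma_{ij}\,g_{ij}\ge0$ for all $i\ne j$ and almost all $t$. This covers the gradient dynamics $\dot\sigma_{ij}=\kappa_{ij}(t)g_{ij}$, constrained to $\sigma\ge0$, with arbitrary bounded rates $\kappa_{ij}\ge0$. We introduce the dimensionless quantities
\begin{align}
c_{ij}&=\frac{s_{ij}b_j}{2a_jb_i},&
q_{ij}&=c_{ij}c_{ji}=\frac{s_{ij}^2}{4a_ia_j},\nonumber\\
L_i&=\sum_{k\ne i}c_{ik},&
Q_i&=\sum_{k\ne i}q_{ik}.
\end{align}
If all the loads $L_i$ are below one, then so are all $c_{ki}$, and $Q_i\le L_i<1$. We can then define
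\begin{equation}
U_i=\frac{1-L_i}{1-Q_i},\qquad
H_{ij}=1-L_i-c_{ij}+2q_{ij}U_i .
\end{equation}
Let $\Omega$ be the set of $\sigma\ge0$ for which
\begin{equation}
L_i<1\quad\text{and}\quad H_{ij}>0\qquad\text{for all }i\ne j.
\label{omega}
\end{equation}
Our main result is the following.

(II) {\em The set $\Omega$ lies in $D$. Every selected path starting in $\Omega$ stays there, with all $\sigma_{ij}$ nonincreasing and}
\begin{equation}
X_i\ge K_iU_i(0),\qquad
g_{ij}\le-\frac{K_iH_{ij}(0)}{2a_j}<0,
\label{bounds}
\end{equation}
{\em where $U_i(0)$ and $H_{ij}(0)$ are the initial values. Gradient dynamics therefore reaches peace in finite time whenever all $\int^\infty\kappa_{ij}\,dt$ diverge. From every point of $D$ outside $\Omega$, there is a selected path that ends in an extinction. Along it, one intensity changes at a time, always to the strict benefit of the species that controls it.}

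The idea of the proof is that the worst situation for species $i$ is a star, in which its rivals keep their links with $i$ and drop those with one another. We rescale the populations as $u_i=X_i/K_i$, and for each fixed $j$ we put $v_i=(2X_i-X_i^{(j)})/K_i$. Then (\ref{X}), its analogue for $X^{(j)}$, and (\ref{half}) give
\begin{align}
u_i&=1-\sum_{k\ne i}c_{ik}u_k,\label{u}\\
v_i&=1-2c_{ij}u_j-\sum_{k\ne i,j}c_{ik}v_k\qquad(i\ne j),\label{v}\\
g_{ij}&=-K_iv_i/\Delta_j.\label{gv}
\end{align}

Suppose first that $\sigma\in\Omega$. The right side of (\ref{u}) is a contraction in the maximum norm and maps $[0,1]^N$ into itself. The solution is therefore unique, with $1-L_i\le u_i\le1$; this positivity criterion is known \cite{KA85}. The same argument shows that $S$ stays nonsingular when its off-diagonal part is scaled down to zero. Thus $S$ is positive definite and $\sigma\in D$.

Positivity in (\ref{u}) gives $u_k\le1-c_{ki}u_i$ for $k\ne i$. Inserting this into the equation for $u_i$, we find $u_i\ge1-L_i+Q_iu_i$, and so
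\begin{equation}
u_i\ge U_i,\qquad u_j\le1-c_{ji}U_i .
\label{ubound}
\end{equation}
The right side of (\ref{v}) is also a contraction in $v$. For $v\in[0,1]^{N-1}$ its $i$th component is at most one, and by (\ref{ubound}) it is at least
\[
1-2c_{ij}(1-c_{ji}U_i)-(L_i-c_{ij})=H_{ij}>0 .
\]
The cube is again invariant, and the solution obeys $v_i\ge H_{ij}$. With (\ref{gv}) this gives $g_{ij}\le-K_iH_{ij}/2a_j$ at every point of $\Omega$. Moreover, (\ref{v}) and (\ref{ubound}) now give $0<v_i\le1-2c_{ij}U_j$. After relabeling, this reads
\begin{equation}
1-2c_{ki}U_i>0\qquad(k\ne i).
\label{key}
\end{equation}

Next we check that disarmament cannot lead out of $\Omega$. The quantities $L_i$, $U_i$ and $H_{ij}$ depend only on the links of $i$. We parametrize the link $(i,k)$ by $c_{ik}$. Since $c_{ki}$ is proportional to $c_{ik}$, we have $\partial q_{ik}/\partial c_{ik}=2c_{ki}$, and
\begin{align}
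\frac{\partial U_i}{\partial c_{ik}}&=-\frac{1-2c_{ki}U_i}{1-Q_i},\nonumber\\
\frac{\partial H_{ij}}{\partial c_{ik}}&=-1+2q_{ij}\frac{\partial U_i}{\partial c_{ik}}\qquad(k\ne j),\nonumber\\
\frac{\partial H_{ij}}{\partial c_{ij}}&=-2(1-2c_{ji}U_i)+2q_{ij}\frac{\partial U_i}{\partial c_{ij}} .
\end{align}
By (\ref{key}), all three are negative in $\Omega$. While a selected path is in $\Omega$, its intensities do not increase, so $1-L_i$, $U_i$ and $H_{ij}$ do not decrease. There can then be no first exit time, and (\ref{bounds}) follows. Under gradient dynamics, $\sigma_{ij}$ has vanished by the time $\int_0^t\kappa_{ij}\,dt$ reaches $2a_j\sigma_{ij}(0)/K_iH_{ij}(0)$.

Suppose now that $\sigma$ lies in $D$ but not in $\Omega$. If some $L_i\ge1$, choose such an $i$. Otherwise choose $i$ and $j$ with $H_{ij}\le0$. Go through the positive intensities $\sigma_{kl}$ with $k,l\ne i$, one after another. If $g_{kl}\ge0$ when its turn comes, raise $\sigma_{kl}$, which by (I) ends in an extinction. If $g_{kl}<0$, lower it, which by (I) either ends in an extinction or brings it to zero inside $D$.

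If no extinction has occurred, we arrive at a star in $D$, with the links of $i$ unchanged. There $\Delta_i=2a_i(1-Q_i)>0$, and (\ref{u}) gives $u_k=1-c_{ki}u_i$ and $u_i=(1-L_i)/(1-Q_i)>0$. This excludes $L_i\ge1$, and we are in the case $H_{ij}\le0$. On the star, (\ref{v}) gives $v_k=1-c_{ki}v_i$ for $k\ne i,j$. The equation for $v_i$ becomes
\begin{equation}
(1-Q_i+q_{ij})\,v_i=H_{ij}\le0 .
\end{equation}
Hence $g_{ij}\ge0$, and by (I) raising $\sigma_{ij}$ ends in an extinction. The proof of (II) is complete. Outside $\Omega$, particular rates may still lead to peace; what is lost is the guarantee.

The criterion involves no matrix inversion, and it is easy to bracket. The condition $L_i+\max_jc_{ij}<1$ for all $i$ is sufficient, while $L_i<1$ is necessary. For $N=2$ we have $(1-q_{12})H_{12}=1-2c_{12}+q_{12}$, and similarly for $H_{21}$. Let $\alpha=\sqrt{a_1a_2}$, $\beta=\sqrt{a_2/a_1}\,b_1/b_2$ and $\gamma=\max\{\beta,1/\beta\}$. Then (\ref{omega}) becomes
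\begin{equation}
\sigma_{12}+\sigma_{21}<\sigma_{cr}=\frac{2\alpha}{\gamma+\sqrt{\gamma^2-1}} .
\end{equation}
This replaces the value $\alpha\gamma/2$ in Eq.\ (9) of Ref.\ \cite{CO03}, as can be confirmed by differentiating Eq.\ (6) of that paper. For its example $a_1=b_1=1$, $a_2=1.2$, $b_2=0.9$, the threshold is $(8-\sqrt{20.8})/3\approx1.15$ rather than $2/3$. For every $N$, the set $\Omega$ depends on the reproduction rates only through their ratios. A uniform enrichment of the prey does not alter it.

How fully must the predator respond in order to keep the peace? Suppose that it answers a small $\sigma$ by moving its rates only a fraction $\lambda$ of the way from $\rho^\star(0)$ to $\rho^\star(\sigma)$. At $\sigma=0$ the gradient is then affine in $\lambda$, and for $\lambda=1$ it equals $-K_i/2a_j$ by (\ref{half}). For $\lambda=0$ the rates stay at $\rho_k=a_kK_k/Y$, and a variation of $\sigma_{ij}$ gives
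\[
a_k\,\delta X_k+\rho_k\,\delta Y=-\delta_{ki}K_j\,\delta\sigma_{ij},\qquad
\rho\cdot\delta X=0 .
\]
The solution has $\delta X_j=\phi_jK_i\,\delta\sigma_{ij}/a_j$, where $\phi_j=a_jK_j^2/\sum_ka_kK_k^2$ is the share of $j$ in the diet. Altogether,
\begin{equation}
g_{ij}\big|_{\sigma=0}=\frac{K_i}{2a_j}\,\big[\,2(1-\lambda)\phi_j-\lambda\,\big].
\end{equation}
A rigid predator therefore encourages aggression. All gradients are negative exactly when $\lambda>2\phi/(1+2\phi)$, with $\phi=\max_j\phi_j$. For identical prey this reads $\lambda>2/(N+2)$, so a weak response suffices in a diverse community.

For comparison, let us remove the predator. The fixed point is now $X=Wb$ with $W=A^{-1}$, and the gradient is $g_{ij}=-W_{ji}X_j$. At $\sigma=0$ it vanishes, so nothing restores peace. Elsewhere, we have the following.

(III) {\em Without the predator, at any positive and linearly stable fixed point with $\sigma\ne0$, some species gains steadily by raising one of its intensities until another population vanishes.}

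We first show that $W$ has a negative off-diagonal entry. Assume the contrary, and let $J$ be the nonempty set of species that suffer some aggression. If $W_{jj}>0$, then $0=(WA)_{jk}\ge W_{jj}\sigma_{jk}$ for all $k\ne j$. Hence $W_{jj}\le0$ for every $j\in J$. The rows of $A$ outside $J$ have only diagonal entries, so ${\rm diag}(X)A$ is block triangular. By stability, its $J$ block has eigenvalues with positive real parts, and so does the inverse of that block. But this inverse has trace $\sum_{j\in J}W_{jj}/X_j\le0$, a contradiction.

Now take $W_{ji}<0$ and raise $\sigma_{ij}$ by $\tau$. This multiplies $\det A$ by $1+\tau W_{ji}$, and leaves the numerator of Cramer's rule for $X_j$ unchanged. Thus $X_j(\tau)=X_j/(1+\tau W_{ji})$ increases and diverges at a finite $\tau$. Since $X_j\le b_j/a_j$ as long as all populations are positive, another one vanishes first, which proves (III). The fixed point may of course lose its stability even earlier.

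We now allow more trophic levels. Let the food web be any finite rooted tree, with the apex at depth zero. Every other species $k$ has one predator $p(k)$, and the prey of a common predator form a guild whose members compete. The dynamics is
\begin{equation}
\dot x_k=x_k\Big(r_k-\sum_l\sigma_{kl}x_l-\rho_kx_{p(k)}\Big),
\label{tree}
\end{equation}
where $l$ runs over the other members of the guild of $k$, and the last two terms are absent for the apex. A basal species has $r_k=b_k-a_kx_k$, and a consumer has $r_k=-d_k+f_k\sum_{p(m)=k}\rho_mx_m$. Each species controls its aggression within its guild and its attack rates on its own prey. We keep the top-down order of optimization of Ref.\ \cite{CH03}. When a species varies its traits, the traits on lower levels are frozen, while those on higher levels follow their equilibria.

At a positive fixed point, the populations below a consumer $k$ can be eliminated from the bottom up. This gives $r_k=b_k-a_kX_k$, with the effective coefficients
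\begin{equation}
b_k=f_k\,\rho\cdot A^{-1}b-d_k,\qquad a_k=f_k\,\rho\cdot A^{-1}\rho .
\label{eff}
\end{equation}
Here $\rho$, $A$ and $b$ refer to the guild eaten by $k$, and are built from the effective coefficients of its members. The ratio $b_k/a_k$ is the predator population of the two-level system (\ref{lv}) formed on this guild. It therefore has a strict local maximum $Y$ at the rates $\rho^\star$ of (\ref{opt}). Since (\ref{opt}) and (\ref{X}) imply $\rho^\star\cdot A^{-1}b=2d_k/f_k$, we have $b_k=d_k$ and $a_k=d_k/Y$ there. Setting $\sigma=0$ and $\rho=\rho^\star$ in every guild, from the bottom up, thus defines a peaceful configuration in which all effective coefficients are positive.

(IV) {\em In any such tree, the peaceful configuration is a strict local Nash equilibrium of the game on each level. A species at depth $n$ has the population}
\begin{equation}
X_k=\theta_n\frac{b_k}{a_k},\qquad
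\theta_n=\frac23+\frac13\Big(-\frac12\Big)^n,
\label{theta}
\end{equation}
{\em and this fixed point attracts all positive orbits of (\ref{tree}).}

The fractions $\theta_n$ are those found for a single chain in Ref.\ \cite{CH03}. We prove by induction on $n$ that $\sigma=0$, $\rho=\rho^\star$ is a strict local equilibrium at depth $n$, and that (\ref{theta}) holds there, for all values of the deeper traits near the peaceful ones. For the apex, $X_k=b_k/a_k$, and this has just been shown. Assume it at depth $n$, and consider the guild eaten by a species at that depth. Its predator has the rates $\rho^\star$ and the population $\theta_nY$. Since $\rho^\star Y=b-AS^{-1}b$, the populations of the guild are
\begin{equation}
X=(1-\theta_n)A^{-1}b+\theta_nS^{-1}b .
\end{equation}
They do not depend on the traits of other guilds at the same depth. At $\sigma=0$ the first term has zero selection gradient, and (\ref{half}) gives
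\begin{equation}
\frac{\partial X_j}{\partial\sigma_{ij}}=-\theta_n\frac{K_i}{2a_j}<0 .
\label{deep}
\end{equation}
By continuity the sign persists nearby, so any small aggression lowers the population of the aggressor. With $\sigma=0$, we have $X_j=(1-\theta_n/2)\,b_j/a_j=\theta_{n+1}b_j/a_j$. For a consumer $j$, this has its strict local maximum at $\rho^\star$. Any small deviation by $j$, in one or both kinds of trait, therefore lowers $X_j$, and the induction is complete.

Stability follows from the usual weighted Volterra function \cite{HS98}. Give the apex the weight one, and put $w_k=f_{p(k)}w_{p(k)}$. At $\sigma=0$ the predation terms cancel in the derivative of $V=\sum_kw_kh(x_k,X_k)$, leaving
\[
\dot V=-\sum_{k\ \rm basal}w_ka_k(x_k-X_k)^2 .
\]
If $\dot V\equiv0$, the basal species stay at their fixed values. Whenever a species and all its prey do so, (\ref{tree}) forces its predator to do the same. Climbing the tree, we find $x\equiv X$, and LaSalle's principle completes the proof of (IV). The same argument applies to the linearized flow, with the quadratic part of $V$. The fixed point is thus linearly stable, and remains so for the nearby trait values used above.

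Since $\theta_n\ge1/2$, the restoring force (\ref{deep}) is at least half of that in the corresponding two-level system, however deep the guild lies. Unlike (II), the evolutionary statement in (IV) is only local, and it does not cover predators that share a prey. Also, as in Refs.\ \cite{CO03,CH03}, success is measured throughout by population size. Selection through the invasion fitness of rare mutants is a different problem.

We close with the game played by the $N$ prey under one predator. By (\ref{cap}), peace gives every player its largest possible payoff, so no coalition can gain by leaving it, even in a large jump. Away from peace, the incentives obey a strict ranking. With $G=S^{-1}$, differentiation of (\ref{X}) gives $g_{ij}=-(G_{jj}X_i+G_{ij}X_j)$. Because $G_{ij}^2<G_{ii}G_{jj}$, it follows that
\begin{equation}
g_{ij}\ge0\quad\Longrightarrow\quad X_i^2/G_{ii}<X_j^2/G_{jj}.
\end{equation}
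At any instant, escalation can pay only against a species of lower rank. There are no mutual arms races, nor cyclic ones of any length.

\begin{table}
\caption{\label{tab}
A selected route to extinction for three identical prey, with exact populations $u_i=X_i/K_i$. In the first row all six selection gradients are negative. The last row shows peace for comparison.}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
 & $c_{12}$ & $c_{13}$ & $c_{23}$ & $u_1$ & $u_2$ & $u_3$\\
\hline
Start & 2/5 & 2/5 & 2/5 & 5/9 & 5/9 & 5/9\\
2 and 3 reconcile & 2/5 & 2/5 & 0 & 5/17 & 15/17 & 15/17\\
2 attacks 1 & 3/5 & 2/5 & 0 & 0 & 1 & 1\\
Peace & 0 & 0 & 0 & 1 & 1 & 1\\
\end{tabular}
\end{ruledtabular}
\end{table}

Nevertheless, a unanimous incentive to disarm does not secure peace. Take $N\ge3$ identical prey with all $c_{ij}=c<1$. Then $u_i=1/[1+(N-1)c]$, and $2X_i-X_i^{(j)}$ has the sign of $1+(N-3)c$, so every gradient is negative. Yet (\ref{omega}) holds only for $c<c_N$, where $c_N$ is the smallest positive root of
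\begin{equation}
1-Nc-(N-3)c^2+(N-1)(N-2)c^3=0 .
\end{equation}
The left side equals $(1-Q_i)H_{ij}$, from which $1/N<c_N<1/(N-1)$. In particular, $c_3=(\sqrt3-1)/2\approx0.37$. Table \ref{tab} shows what can happen at $c=2/5$. Species 2 and 3 drop their link, and both gain, since $u_2=u_3=15/(17+25c_{23})$. This depresses species 1 to $5/17$, which is less than half of the value $5/7$ that it would have without species 2. By (\ref{half}) and (I), species 2 now profits from attacking species 1 until it disappears.

To summarize, an optimizing predator makes peace the only evolutionary equilibrium in which all of its $N$ prey coexist. Peace is guaranteed at all rates of evolution exactly when the inequalities (\ref{omega}) hold, and it remains locally stable on every level of a trophic tree. A natural next step is to find the corresponding criterion for webs in which several predators share their prey.

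\end{document}
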